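\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\def\S{\mathfrak{S}}
\def\G{\mathfrak{G}}
\def\tG{\widetilde{\mathfrak{G}}}
\def\A{\mathcal{A}}
\def\E{\mathcal{E}}
\def\K{\mathcal{K}}
\def\M{\mathcal{M}}
\def\V{\mathcal{V}}
\def\D{\mathbf{D}}
\def\C{\mathbb{C}}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\begin{center}
{\bf GROTHENDIECK POLYNOMIALS WITH BOUNDED COEFFICIENTS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\sc Abstract.}
Chen, Fan and Ye characterized the Grothendieck polynomials with coefficients in $\{0,\pm1\}$ by six forbidden permutation patterns. We prove that for every $k\ge1$, the coefficients of $\G_w(x)$ lie in $[-k,k]$ exactly when $w$ avoids a finite list of patterns. These patterns have size $O(k)$, and this order is optimal. The proof realizes the coefficients of $\G_w(x)$, up to sign, as weight multiplicities in an extension of the flagged Weyl module by anticommuting variables. As applications, we show that such a permutation becomes zero-one after at most $5\log_2k$ entries are deleted, and that principal specializations of $\beta$-Grothendieck polynomials are monotone under pattern containment.

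\section{Introduction}

The Grothendieck polynomials $\G_w(x)$ of Lascoux and Sch\"utzenberger \cite{LS}, indexed by permutations $w\in S_n$, represent the Schubert basis in the $K$-theory of the flag variety. Their terms of lowest degree form the Schubert polynomials $\S_w(x)$. Nguyen-Dang and Wang \cite{NW} recently proved the saturation and convexity conjectures on the support of $\G_w(x)$. This paper concerns the size of the coefficients.

For $P\subseteq[n]=\{1,\ldots,n\}$, let $w_P\in S_{|P|}$ be the permutation whose entries are ordered like $(w(i))_{i\in P}$. We call $w_P$ a \emph{pattern} of $w$ of \emph{size} $|P|$, and $w$ \emph{avoids} every permutation not of this form. Write $m(w)$ for the largest absolute value of a coefficient of $\G_w(x)$. When $m(w)=1$, the polynomial is called \emph{zero-one}.

Fink, M\'esz\'aros and St.\,Dizier \cite{FMS} described the zero-one Schubert polynomials by twelve forbidden patterns. Chen, Fan and Ye \cite[Theorem 1.1]{CFY} then proved that
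\begin{equation}\label{eq:CFY}
m(w)=1\iff w\text{ avoids }1432,\ 1342,\ 13254,\ 31524,\ 12534,\ 21534.
\end{equation}
Related classifications were given by Guo, Lin and Peng \cite{GLP} for zero-one dual characters of flagged Weyl modules, and by Dou, Fan and Liu \cite{DFL} for lattice-free Newton polytopes. We show that a criterion of the form \eqref{eq:CFY} holds for every bound on the coefficients. Let $\Pi_k$ be the set of permutations $\sigma$ with $m(\sigma)>k$ all of whose proper patterns have $m\le k$.

\begin{thm}\label{thm:main}
For every $k\ge1$, the set $\Pi_k$ is finite, and the coefficients of $\G_w(x)$ all lie in $[-k,k]$ if and only if $w$ avoids the patterns in $\Pi_k$. The largest size of a pattern in $\Pi_k$ is at least $k+4$ and at most $\kappa k$, where $\kappa$ is an absolute constant.
\end{thm}

The constant is effective, so each $\Pi_k$ is determined by a finite computation. Our value of $\kappa$ is very large, and we do not list $\Pi_k$ for $k\ge2$.

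Part of Theorem \ref{thm:main} is that the condition $m(w)\le k$ passes to patterns. To our knowledge, this was known only for $k=1$. It follows from a stronger inequality. Let $\tG_w(x)$ be obtained from $\G_w(x)$ by taking absolute values of the coefficients, and write $f\ge g$ when $f-g$ has nonnegative coefficients.

\begin{thm}\label{thm:product}
Let $w\in S_n$ and $[n]=P_1\sqcup\cdots\sqcup P_s$. Let $M$ be the product of $x_i$ over all pairs $i<j$ that lie in different blocks and satisfy $w(i)>w(j)$. Then
\[
\tG_w(x)\ \ge\ M\prod_{a=1}^s\tG_{w_{P_a}}(x_i:i\in P_a).
\]
In particular, $m(w)\ge m(w_{P_1})\cdots m(w_{P_s})$.
\end{thm}

For two blocks, one of them a singleton, the lowest degree part of this inequality is \cite[Theorem 1.2]{FMS}. That result was proved with the flagged Weyl modules of Kra\'skiewicz and Pragacz \cite{KP}. We follow the same plan, for which we need a space with character $\tG_w(x)$. Theorem \ref{thm:module} provides one.

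Our first application says that a permutation with bounded coefficients is close to a zero-one permutation. Let $N_k(n)$ be the number of $w\in S_n$ with $m(w)\le k$.

\begin{thm}\label{thm:close}
If $m(w)\le k$, then deleting at most $5\log_2k$ entries of $w$ leaves a pattern whose Grothendieck polynomial is zero-one. Moreover,
\[
N_1(n)\le N_k(n)\le n^{10\log_2k}N_1(n),
\]
so the exponential growth rate of $N_k(n)$ does not depend on $k$.
\end{thm}

Our second application concerns the principal specialization of the $\beta$-Grothendieck polynomial, $\Upsilon_w(\beta)=\beta^{-\ell(w)}\tG_w(\beta,\ldots,\beta)$, where $\ell(w)$ is the number of inversions of $w$. Bai, Gu, Guo and Liu strengthened a conjecture of Dennin \cite{Den1} as follows.

\begin{conj}[{\cite[Section 1.2]{BGGL}}]\label{conj}
For $w\in S_n$ and $P\subseteq[n]$, we have $\sum_{P\subseteq Q\subseteq[n]}(-1)^{n-|Q|}\Upsilon_{w_Q}(\beta)\ge0$.
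\end{conj}

They proved it when $w$ avoids $1423$. We obtain the case $|P|=n-1$ for all $w$.

\begin{thm}\label{thm:special}
In the setting of Theorem \ref{thm:product}, we have $\Upsilon_w(\beta)\ge\prod_a\Upsilon_{w_{P_a}}(\beta)$. In particular, $\Upsilon_w(\beta)\ge\Upsilon_\sigma(\beta)$ for every pattern $\sigma$ of $w$.
\end{thm}

Section \ref{sec:pre} collects the known results that we use and defines our spaces. We compute their characters and prove Theorem \ref{thm:product} in Section \ref{sec:product}. Section \ref{sec:main} contains the proof of Theorem \ref{thm:main}, and Section \ref{sec:app} the two applications.

\section{Preliminaries}\label{sec:pre}

Call $r\in[n]$ a \emph{descent} of $w\in S_n$ if $r<n$ and $w(r)>w(r+1)$. Grothendieck polynomials are determined by $\G_{n\cdots21}=x_1^{n-1}x_2^{n-2}\cdots x_{n-1}$ and
\begin{equation}\label{eq:def}
\G_{ws_r}=\frac{(1-x_{r+1})\G_w-(1-x_r)s_r\G_w}{x_r-x_{r+1}}\qquad\text{for each descent $r$ of $w$},
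\end{equation}
where $s_r$ exchanges $r$ and $r+1$. We use two standard consequences of the pipe dream formula \cite{FK}. First, $\tG_w(x)=(-1)^{\ell(w)}\G_w(-x)$. Second,
\begin{equation}\label{eq:base}
\tG_w(0,x_1,\ldots,x_{n-1})=
\begin{cases}\tG_{w'}(x)&\text{if }w(1)=1,\text{ where }w'=w_{\{2,\ldots,n\}},\\0&\text{otherwise.}\end{cases}
\end{equation}

For $0\le r<n$ put $f^{[r]}=f(x_1,\ldots,x_r,0,x_{r+1},\ldots,x_{n-1})$, and put $f^{[n]}=f$. For $r\in[n]$,
\begin{equation}\label{eq:rec}
\tG_w^{[r]}=
\begin{cases}(1+x_r)\tG_w^{[r-1]}+x_r\tG_{ws_r}^{[r]}&\text{if $r$ is a descent of $w$},\\
\tG_w^{[r-1]}&\text{otherwise.}\end{cases}
\end{equation}
The first line is \eqref{eq:def} at $x_{r+1}=0$. The second holds because $\G_w$ does not involve $x_n$, and is symmetric in $x_r,x_{r+1}$ when $w(r)<w(r+1)$. For Schubert polynomials this recursion is due to Nadeau, Spink and Tewari \cite{NST}; see Dennin \cite{Den2} for an extension to double Grothendieck polynomials.

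Let $R$ be a finite set of positive integers, called \emph{rows}. A \emph{diagram} on $R$ is a finite family $\D=(D_l)_{l\in T}$ of subsets of $R$. The indices $l\in T$ are its \emph{columns}. The Rothe diagram $\D(w)$ has $R=T=[n]$ and
\[
D_l(w)=\{i<l:w(i)>w(l)\}.
\]
Thus we index its columns by positions rather than values. With this convention, deleting the rows and columns outside $P$ turns $\D(w)$ into $\D(w_P)$, up to an order-preserving relabeling.

Let $\A_R=\C[y_{ij}]\otimes\bigwedge[\theta_{ij}]$, where $i\le j$ range over $R$. The $y_{ij}$ commute and the $\theta_{ij}$ anticommute. Set $y_{ij}=\theta_{ij}=0$ for $i>j$. Both $y_{ij}$ and $\theta_{ij}$ have \emph{weight} $\epsilon_i$, the $i$th unit vector, and we write $\epsilon_A=\sum_{i\in A}\epsilon_i$. The character of a finite-dimensional subspace $W$ graded by weight is $\ch W=\sum_\alpha(\dim W_\alpha)x^\alpha$. A product of subspaces means the span of the products of their elements.

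Let $\Delta_{C,D}$ be the minor of $Y=(y_{ij})$ with row set $C$ and column set $D$. Let $\M(D)$ be the span of all $\Delta_{C,D}$ with $|C|=|D|$. The \emph{flagged Weyl module} of $w$ is $\M_w=\prod_l\M(D_l(w))$.

\begin{thm}[Kra\'skiewicz--Pragacz \cite{KP}; see also \cite{FMS}]\label{thm:KP}
For $w\in S_n$, we have $\ch\M_w=\S_w(x)$.
\end{thm}

We now enlarge $\M_w$. Let $\delta_j$ be the odd derivation of $\A_R$ that sends $\theta_{ij}$ to $y_{ij}$ for all $i$ and kills the other variables. These derivations anticommute and square to zero. For $D=\{j_1<\cdots<j_d\}$ put $\delta_D=\delta_{j_d}\cdots\delta_{j_1}$. For $A\subseteq R$ and $c\in\C^D$, define
\[
\theta_A(c)=\prod_{i\in A}\Big(\sum_{j\in D}c_j\theta_{ij}\Big),\qquad
F_{A,D}(c)=\sum_{C\subseteq A,\ |C|=|D|}\operatorname{sgn}(C,A)\,\Delta_{C,D}\,\theta_{A\setminus C}(c).
\]
The product is taken in increasing order, and $\operatorname{sgn}(C,A)$ is the sign of the shuffle moving $C$ to the front of $A$. The element $F_{A,D}(c)$ has weight $\epsilon_A$, and the Leibniz rule gives
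\begin{equation}\label{eq:F}
\delta_D\,\theta_A(c)=\Big(\prod_{j\in D}c_j\Big)F_{A,D}(c).
\end{equation}
These elements are modeled on the syzygies of maximal minors in the Eagon--Northcott complex. Define
\[
\V(D)=\operatorname{span}\{F_{A,D}(c):A\subseteq R,\ c\in\C^D\},\qquad \E(\D)=\prod_{l\in T}\V(D_l).
\]
Since $F_{A,D}(c)$ is polynomial in $c$, its coefficients lie in $\V(D)$, and the vectors $c$ with no zero coordinate suffice to span $\V(D)$. Hence $\V(D)$ is also spanned by the elements \eqref{eq:F}. It follows that every $\delta_j$ kills $\V(D)$, and therefore kills $\E(\D)$.

\section{Proof of Theorem \ref{thm:product}}\label{sec:product}

We first compute the character of $\E_w=\E(\D(w))$. The sequence of specializations below is the one that Anderson \cite{And} applied to $\M_w$. The anticommuting variables will account for the factor $1+x_r$ in \eqref{eq:rec}.

\begin{thm}\label{thm:module}
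For $w\in S_n$, we have $\ch\E_w=\tG_w(x)$.
\end{thm}

\begin{proof}
For $0\le r\le n$, a superscript $[r]$ on a subspace of $\A=\A_{[n]}$ denotes its image under the substitution $y_{jj}=\theta_{jj}=0$ for all $j>r$. If $r<n$, the resulting matrix has zero last row. Its other rows form, after renaming variables, the matrix $Y$ with row $r+1$ removed. Thus Theorem \ref{thm:KP} gives
\begin{equation}\label{eq:M}
\ch\M_w^{[r]}=\S_w^{[r]}.
\end{equation}
Let $\Lambda=\bigwedge[\theta_{ij}]$ and $\delta=\sum_j\delta_j$, and put
\[
\K_w^{[r]}=\{f\in\M_w^{[r]}\otimes\Lambda^{[r]}:\delta f=0\}.
\]
The substitution commutes with $\delta$, so $\E_w^{[r]}\subseteq\K_w^{[r]}$. It therefore suffices to prove
\begin{equation}\label{eq:sandwich}
\ch\K_w^{[r]}\le\tG_w^{[r]}\le\ch\E_w^{[r]}.
\end{equation}
We use lexicographic induction on $(n,\ell(w),r)$, the case $n=0$ being trivial.

\medskip\noindent\textbf{Case 1.} $r=0$.
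The first column of the specialized matrix is zero. If $w(1)\ne1$, then $1\in D_{w^{-1}(1)}(w)$, and both spaces vanish. If $w(1)=1$, lowering the second index of each variable by one identifies the two spaces with $\K_{w'}^{[n-1]}$ and $\E_{w'}^{[n-1]}$. Now apply \eqref{eq:base}.

\medskip
For $r\ge1$, write $u=y_{rr}$ and $\eta=\theta_{rr}$. Given $f\in\K_w^{[r]}$, write $f|_{u=0}=f_0+\eta f_1$ with $f_0,f_1$ free of $\eta$. Reducing $\delta f=0$ modulo $u$ gives $\delta f_0-\eta\,\delta f_1=0$. Hence $f_0,f_1\in\K_w^{[r-1]}$.

\medskip\noindent\textbf{Case 2.} $r\ge1$ is not a descent.
By \eqref{eq:rec} and \eqref{eq:M}, the surjection $\M_w^{[r]}\to\M_w^{[r-1]}$ is bijective. If $f_0=0$, it follows that $f=\eta g$ with $g$ free of $\eta$. Then $0=\delta f=ug-\eta\,\delta g$, so $g=0$. Thus $\K_w^{[r]}$ embeds in $\K_w^{[r-1]}$. Since $\E_w^{[r]}$ maps onto $\E_w^{[r-1]}$, induction gives \eqref{eq:sandwich}.

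\medskip\noindent\textbf{Case 3.} $r$ is a descent.
Put $v=ws_r$, and write $D_{r+1}(w)=Q\cup\{r\}$ with $Q\subseteq[r-1]$. We have $D_r(v)=Q$, $D_{r+1}(v)=D_r(w)$, and $D_l(v)=s_rD_l(w)$ for $l\ne r,r+1$. In $\A^{[r]}$, the variables with second index $r$ or $r+1$ have first indices $1,\ldots,r$. So exchanging these two second indices defines an automorphism $\tau$, which preserves weights and commutes with $\delta$. It carries $\M_v^{[r]}$ and $\E_v^{[r]}$ to the corresponding spaces for $\D(w)$ with $D_{r+1}(w)$ replaced by $Q$.

For $C\subseteq[r-1]$ we have $\Delta_{C\cup\{r\},Q\cup\{r\}}=u\Delta_{C,Q}$. So the kernel of $\M_w^{[r]}\to\M_w^{[r-1]}$ contains $u\,\tau\M_v^{[r]}$. The two spaces are equal, by \eqref{eq:M} and the degree $\ell(w)$ part of \eqref{eq:rec}. Hence $f_0=f_1=0$ implies $f\in u\,\tau\K_v^{[r]}$, and
\begin{equation}\label{eq:upper}
\ch\K_w^{[r]}\le(1+x_r)\ch\K_w^{[r-1]}+x_r\ch\K_v^{[r]}.
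\end{equation}

Next let $A\subseteq[r-1]$ and $c\in\C^{Q\cup\{r\}}$. Separating the terms with $r\in C$ from those with $r\notin C$, we find
\begin{align*}
F_{A\cup\{r\},Q\cup\{r\}}(c)&=\pm u\,F_{A,Q}(c|_Q)\quad\text{if }c_r=0,\\
F_{A\cup\{r\},Q\cup\{r\}}(c)\big|_{u=0}&=\pm c_r\,\eta\,F_{A,Q\cup\{r\}}(c).
\end{align*}
As $A$ and $c$ vary, the two families of elements $F$ on the right span $\V(Q)^{[r]}$ and $\V(Q\cup\{r\})^{[r-1]}$, respectively. Multiply by the factors belonging to the other columns, and consider the map $u\mapsto0$ on $\E_w^{[r]}$. Its kernel contains $u\,\tau\E_v^{[r]}$. Its image contains $\eta\,\E_w^{[r-1]}$, and maps onto $\E_w^{[r-1]}$ under $\eta\mapsto0$. Therefore
\begin{equation}\label{eq:lower}
\ch\E_w^{[r]}\ge(1+x_r)\ch\E_w^{[r-1]}+x_r\ch\E_v^{[r]}.
\end{equation}
Now \eqref{eq:sandwich} follows from \eqref{eq:rec}, \eqref{eq:upper}, \eqref{eq:lower} and induction.
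\end{proof}

For any diagram $\D$, let $m(\D)$ be the largest dimension of a weight space of $\E(\D)$. By Theorem \ref{thm:module}, $m(\D(w))=m(w)$. For $P\subseteq R$, let $\D|_P$ be the diagram $(D_l\cap P)_{l\in T}$ on $P$.

\begin{lem}\label{lem:mono}
If $R=P\sqcup P'$, then $\ch\E(\D)\ge\ch\E(\D|_P)\,\ch\E(\D|_{P'})$. If $\D'$ is $\D$ with column $l$ deleted, then $\ch\E(\D)\ge\big(\prod_{i\in D_l}x_i\big)\ch\E(\D')$. In particular, deleting rows or columns does not increase $m$.
\end{lem}

\begin{proof}
Set $y_{ij}=\theta_{ij}=0$ whenever $i$ and $j$ lie in different blocks. This homomorphism $\A_R\to\A_P\otimes\A_{P'}$ preserves weights and commutes with every $\delta_j$. It sends $\delta_D\theta_A(c)$ to
\[
\pm\big(\delta_{D\cap P}\,\theta_{A\cap P}(c|_{D\cap P})\big)\big(\delta_{D\cap P'}\,\theta_{A\cap P'}(c|_{D\cap P'})\big).
\]
The parameters of the two factors vary independently. So $\E(\D)$ maps onto $\E(\D|_P)\otimes\E(\D|_{P'})$, which proves the first inequality. The second holds because $\V(D_l)$ contains the nonzerodivisor $\prod_{i\in D_l}y_{ii}$.
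\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:product}]
Theorem \ref{thm:module} and Lemma \ref{lem:mono} give $\tG_w\ge\prod_a\ch\E(\D(w)|_{P_a})$. Deleting the columns $l\notin P_a$ from the $a$th diagram leaves $\D(w_{P_a})$. By Lemma \ref{lem:mono}, these deletions contribute a factor $x_i$ for each inversion $i<l$ with $i\in P_a$ and $l\notin P_a$. The product of all these factors is $M$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Fix $k\ge1$. Call a diagram \emph{critical} if $m(\D)>k$, while deleting any one row or column gives $m\le k$. We shall show that a critical diagram has $O(k)$ rows and columns. All implied constants are absolute.

If $D_l$ is an initial segment of $R$, possibly empty, then $\V(D_l)$ is spanned by $\prod_{i\in D_l}y_{ii}$. A critical diagram has no such column, and we exclude such columns until the final proof. Put
\[
a_l=\min(R\setminus D_l),\qquad t_l=\max D_l,\qquad J_l=R\cap[a_l,t_l],\qquad B_l=D_l\cap J_l.
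\]
We call $J_l$ the \emph{interval} of $l$, the elements of $B_l$ its \emph{boxes}, and the elements of $J_l\setminus B_l$ its \emph{gaps}. Let $H_l$ be the graph on $J_l$ whose edges are the pairs $(i,j)$ with $i$ a gap, $j$ a box and $i<j$. It is connected, since $a_l$ is joined to every box and $t_l$ to every gap. We identify graphs with their edge sets.

Let $\V_l$ be the space $\V(B_l)$ formed on the row set $J_l$. As $Y$ is triangular, $F_{A,D_l}(c)$ vanishes unless $A$ contains all rows $i<a_l$ and no row $i>t_l$. Factoring the minors gives $\V(D_l)=\big(\prod_{i<a_l}y_{ii}\big)\V_l$. For $U\subseteq T$, put $\V_U=\prod_{l\in U}\V_l$. The value of $m$ for the diagram with columns $U$, written $m(U)$, is then the largest dimension of a weight space of $\V_U$. Note that $\V_l$ only involves variables with both indices in $J_l$.

We begin with a method for bounding $m(U)$ from below. Give $y_{ij}$ the \emph{charge} $\epsilon_i-\epsilon_j$ and $\theta_{ij}$ the charge $\epsilon_i$. We say that column $l$ \emph{supplies} the following elements:
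\begin{itemize}
\item the variable $y_e$, for each $e\in H_l$;
\item each nonzero coefficient of $\theta_I(c)$, as a polynomial in $c\in\C^{D_l}$, for each set $I$ of gaps of $l$.
\end{itemize}
In particular, $l$ supplies $1$, each $\theta_e$ with $e\in H_l$, and $\prod_{i\in I}\theta_{i,t_l}$ for each set $I$ of gaps.

\begin{lem}\label{lem:supply}
Suppose that there are $N$ linearly independent products $\prod_{l\in U}g_l$ of the same charge, where $g_l$ is supplied by $l$. Then $m(U)\ge N$.
\end{lem}

\begin{proof}
Let $\operatorname{in}(f)$ be the component of lowest degree of $f$ after setting all $y_{ii}=1$ and $\theta_{ii}=0$. For $(i,j)\in H_l$, we have $\operatorname{in}(\Delta_{D_l\cup\{i\}\setminus\{j\},D_l})=\pm y_{ij}$. In $F_{D_l\cup I,D_l}(c)$, the term $C=D_l$ becomes $\pm\theta_I(c)$, and all other terms have higher degree. So a supplied element of charge $\gamma$ equals $\operatorname{in}(f_l)$ for some $f_l\in\V(D_l)$ of weight $\epsilon_{D_l}+\gamma$. The $N$ corresponding products $\prod_lf_l$ have the same weight. They are independent because their lowest components are.
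\end{proof}

\begin{lem}\label{lem:box}
If $m(U)\le k$, then there is a set $X$ of at most $|U|$ rows such that fewer than $k$ pairs $(l,v)$ satisfy $l\in U$ and $v\in B_l\setminus X$.
\end{lem}

\begin{proof}
Take a maximal matching $l\mapsto v_l\in B_l$ from a subset $U_0\subseteq U$ to distinct rows, and let $X$ be its image. If $l\in U$ and $v\in B_l\setminus X$, then $l\in U_0$ by maximality. Replacing $v_l$ by $v$ in $\prod_{l\in U_0}\theta_{a_l,v_l}$ preserves the charge. The original monomial and all these modifications are nonzero and have different sets of second indices. Now apply Lemma \ref{lem:supply}.
\end{proof}

\begin{prop}\label{prop:rows}
A critical diagram satisfies $|R|\le6(k+|T|)$.
\end{prop}

\begin{proof}
Deleting a row outside all the intervals would not change $\V_T$. So each row has at least one of the following types:
\begin{enumerate}
\item[(a)] it is a box of some column;
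\item[(b)] it is a gap of at least two columns;
\item[(c)] it lies in just one interval $J_l$, as a gap, and at least two boxes of $l$ exceed it;
\item[(d)] it lies in just one interval $J_l$, as a gap, and $t_l$ is the only box of $l$ exceeding it.
\end{enumerate}

\noindent\textbf{Claim.} Each column has at most one gap of type (d).

Suppose that $i<i'$ are two such gaps of $l$, and write $t=t_l$. Every weight of $\V_T$ has the form $\alpha+\epsilon_I$, where $\alpha_i=\alpha_{i'}=0$ and $I\subseteq\{i,i'\}$. Put $\xi_I=\prod_{v\in I}\theta_{vt}$. Let $A\subseteq J_l\setminus\{i,i'\}$, let $c\in\C^{B_l}$ have no zero coordinate, and let $h\in\V_{T\setminus\{l\}}$. Since $\delta_th=0$,
\[
\big(\delta_{B_l}\theta_{A\cup I}(c)\big)h=\pm c_t^{|I|}\,\delta_t(\xi_Ig),\qquad\text{where }g=\big(\delta_{B_l\setminus\{t\}}\theta_A(c)\big)h.
\]
Let $W$ be the span of the elements $g$ of weight $\alpha$. Then $(\V_T)_{\alpha+\epsilon_I}=\delta_t(\xi_IW)$. No variable with first index $i$ or $i'$ occurs in $W$. For $I\neq\emptyset$, the part of $\delta_t(\xi_Ig)$ that involves $y_{it}$ or $y_{i't}$ is $(\delta_t\xi_I)g$, so $g\mapsto\delta_t(\xi_Ig)$ is injective on $W$. Thus the three nonempty sets $I$ give weight spaces of equal dimension. Hence $m(T)$ is attained at a weight whose $i'$th coordinate is zero. That weight space survives the deletion of row $i'$, contradicting criticality. This proves the Claim.

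\medskip
We may assume $|R|>3|T|$. Delete a row which, for every $l$, is neither $a_l$ nor one of the two largest elements of $D_l$. The other rows keep their types, and now $m\le k$. We count them in this smaller diagram, using $\prod n_i\ge1+\sum(n_i-1)$ for positive integers $n_i$.

By Lemma \ref{lem:box}, fewer than $k+|T|$ rows have type (a).

For each row $v$ of type (b), choose distinct columns $l(v),l'(v)$ with gap $v$. By averaging, we can color the columns red and blue so that $l(v)$ is red and $l'(v)$ is blue for a set $I$ containing at least a quarter of these rows. From each nonempty set $I_l=\{v\in I:l(v)=l\}$ select one element $v_l$, and form
\[
\prod_l y_{v_l,t_l}\prod_{v\in I\text{ not selected}}\theta_{v,t_{l'(v)}}.
\]
The red columns supply the first product and the blue columns the second. These monomials are distinct, and all have charge $\epsilon_I-\sum_l\epsilon_{t_l}$. Lemma \ref{lem:supply} gives $\prod_l|I_l|\le k$, so $|I|<k+|T|$. Thus fewer than $4(k+|T|)$ rows have type (b).

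Finally, let $I_l$ instead be the set of gaps of $l$ of type (c). If $j,j'$ are the two largest boxes of $l$, the coefficients of $c_j^{\,d}c_{j'}^{\,|I_l|-d}$ in $\theta_{I_l}(c)$, for $0\le d\le|I_l|$, are independent and have charge $\epsilon_{I_l}$. Different columns use disjoint variables here, so $\prod_l(|I_l|+1)\le k$. Thus fewer than $k$ rows have type (c). Adding the four counts and the deleted row proves the proposition.
\end{proof}

We turn to the columns. The next lemma limits the number of columns that can lie on a forest.

\begin{lem}\label{lem:forest}
Let $\D$ be critical and $U\subseteq T$. Suppose that $H=\bigcup_{l\in U}H_l$ is a forest with vertex set $V$, where $|V|\le b$. Suppose also that at most $\rho$ columns outside $U$ have an interval meeting $V$. Then $|U|\le2b^{12}(\rho+1)$.
\end{lem}

\begin{proof}
Call $C\subseteq J_l$ a \emph{basis} of $l$ if $\Delta_{C,B_l}\ne0$. Equivalently, there is a bijection $\phi:B_l\to C$ with $\phi(j)\le j$ for all $j$. Let $\M_l\subseteq\V_l$ be the span of these minors.

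For $l\in U$, the graph $H_l$ has no $4$-cycle, so no gap other than $a_l$ precedes a box other than $t_l$. Hence $B_l=(R\cap(a_l,j])\cup\{t_l\}$ for some $j\in J_l\setminus\{t_l\}$. It follows that at most $b^3$ different sets $D_l$ occur in $U$. Each has at most $b^2$ bases, since a basis arises from $R\cap[a_l,j]$ by removing one row and then adding one.

For each set $D_l$ occurring in $U$, remove from $U$ exactly $b^2$ columns equal to it, or all of them if there are fewer. Let $U'$ be what remains, so $|U\setminus U'|\le b^5$. At most $b^2$ variables $\theta_{ij}$ have $i,j\in V$. So in a nonzero product of the generators of $\V_l$, $l\in U$, at most $b^2$ factors have positive degree in $\theta$. By permuting equal columns, we can assign these factors to $U\setminus U'$. Therefore
\begin{equation}\label{eq:split}
\V_T=\V_{T\setminus U'}\cdot\M',\qquad\text{where }\M'=\prod_{l\in U'}\M_l.
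\end{equation}

We claim that the weight spaces of $\M'$ have dimension at most one. It suffices to show this for $\prod_{l\in U'}\M(D_l)$, which is a monomial multiple of $\M'$. If $i<j$ and $(i,j)\notin H$, then every $D_l$ with $l\in U'$ that contains $j$ also contains $i$. So our polynomials are invariant under adding a multiple of column $i$ of $Y$ to column $j$. Working upward in each column, these operations clear all off-diagonal entries of an invertible $Y$ outside $H$. Our polynomials are also homogeneous in each column of $Y$, of a common multidegree. Hence they are determined by their restrictions to unitriangular matrices with off-diagonal entries in $H$. A weight space restricts to polynomials in $(y_e)_{e\in H}$ of one fixed charge. The charges of the edges of a forest are linearly independent, so at most one monomial has that charge. This proves the claim.

Choose $\alpha$ with $\dim(\V_T)_\alpha>k$. Let $\Gamma$ be the set of weights $\gamma$ of $\M'$ such that $\alpha-\gamma$ is a weight of $\V_{T\setminus U'}$. Each $\gamma\in\Gamma$ is supported on $V$, and $0\le\alpha_i-\gamma_i\le\rho+b^5$ for $i\in V$. Fix $\gamma^0=\sum_{l\in U'}\epsilon_{C_l^0}\in\Gamma$, where the $C_l^0$ are bases. Then $\|\gamma-\gamma^0\|_1\le b(\rho+b^5)$ for all $\gamma\in\Gamma$.

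Let $\gamma=\sum_l\epsilon_{C_l}\in\Gamma$, where the $C_l$ are bases. We use the standard exchange argument for transversal matroids. Superimpose matchings of $B_l$ with $C_l^0$ and with $C_l$. The alternating paths pair $C_l^0\setminus C_l$ with $C_l\setminus C_l^0$, and performing any subset of these exchanges on $C_l^0$ gives a basis. For every $l$ and every such exchange, draw an arc on $V$ from the removed row to the added row. Discard directed cycles until none is left. The remaining exchanges still turn $\gamma^0$ into $\gamma$. Their arcs split into $\frac12\|\gamma-\gamma^0\|_1$ directed paths, each with fewer than $b$ arcs. So $\gamma$ is reached from $(C_l^0)$ by changing at most $N=b^2(\rho+b^5)$ bases.

Suppose that $|U'|>b^5N$. Then some pair $(D_{l_0},C_{l_0}^0)$ occurs more than $N$ times among the pairs $(D_l,C_l^0)$. For each $\gamma\in\Gamma$, one of these occurrences is unchanged, and by permuting equal columns we may take it to be $l_0$. Since $\M'_\gamma$ is one-dimensional, \eqref{eq:split} gives
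\[
(\V_T)_\alpha\subseteq\Delta_{C_{l_0}^0,B_{l_0}}\cdot\V_{T\setminus\{l_0\}}.
\]
So $m(T\setminus\{l_0\})>k$, contradicting criticality. Hence $|U|\le b^5+b^5N\le2b^{12}(\rho+1)$.
\end{proof}

\begin{prop}\label{prop:columns}
A critical diagram satisfies $|T|=O(k)$.
\end{prop}

\begin{proof}
\textbf{Step 1: forks and cycles.}
A \emph{fork} consists of distinct edges $e\in H_l$ and $e'\in H_{l'}$ with a common vertex $v$, where $l\ne l'$. For $e=(i,j)$, put $z_{e,i}=1$ and $z_{e,j}=y_e$. The charge of $\theta_e$ exceeds that of $z_{e,v}$ by $\epsilon_v$. So the columns of a fork supply two monomials of equal charge,
\begin{equation}\label{eq:fork}
\theta_e\,z_{e',v}\qquad\text{and}\qquad z_{e,v}\,\theta_{e'}.
\end{equation}
A \emph{rainbow cycle} is a cycle in the simple graph $\bigcup_lH_l$ whose edges $e$ are assigned to distinct columns $l$ with $e\in H_l$. Its columns also supply two distinct monomials of equal charge. Going around the cycle, these are the product of $y_e$ over the increasing steps and the product over the decreasing steps.

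Suppose that we have $q$ forks with $2q$ distinct edges and $p$ rainbow cycles, and that no column is used twice. The $2^q$ choices in \eqref{eq:fork} have different $\theta$-parts. The cycles give at least $p+1$ different products: fix a monomial order, and switch from the smaller to the larger monomial one cycle at a time. By Lemma \ref{lem:supply}, the columns used have $m\ge2^q(p+1)$. Apply this after omitting one cycle, or one fork if $p=0<q$. Criticality then gives
\begin{equation}\label{eq:qp}
2^q(p+1)\le2k,
\end{equation}
which also holds for $p=q=0$.

\medskip\noindent\textbf{Step 2: three kinds of columns.}
Fix a maximal family of $q$ forks with distinct edges and distinct columns. Let $G$, $V$ and $T_0$ be its sets of edges, vertices and columns. Thus $|G|=|T_0|=2q$ and $|V|\le3q$. For $l\notin T_0$, put $H_l'=H_l\setminus G$. By maximality,
\begin{equation}\label{eq:max}
\text{if $l\ne l'$, and $e\in H_l'$ and $e'\in H_{l'}'$ share a vertex, then $e=e'$.}
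\end{equation}
Call an edge \emph{repeated} if it lies in $H_l'$ for at least two columns. By \eqref{eq:max}, a repeated edge shares no vertex with any other edge of $\bigcup_lH_l'$. Let $G'$ consist of $G$ and the repeated edges that meet $V$. It has at most $5q$ edges and $6q$ vertices.

Call $l\notin T_0$ \emph{inner} if $H_l\subseteq G'$, and \emph{outer} if $J_l\cap V=\emptyset$. All other columns, including those in $T_0$, are \emph{special}. An outer column has $H_l=H_l'$. Its interval contains no vertex of $G'$, since otherwise $H_l$ would touch, and hence contain, a repeated edge that meets $V$.

There are at most $5q$ special columns. Indeed, let $l\notin T_0$ be special, choose $e\in H_l\setminus G'$, and let $Z$ be the component of $H_l'$ containing $e$. Since $H_l$ is connected and meets $V$, the component $Z$ meets $V$. It has no repeated edge, as such an edge would be all of $Z$ and would lie in $G'$. So $H_l'$ has a nonrepeated edge at some $v\in V$. By \eqref{eq:max}, $v$ determines $l$. Hence at most $3q$ special columns lie outside $T_0$.

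\medskip\noindent\textbf{Step 3: inner columns.}
Choose a maximal family of $p$ rainbow cycles on pairwise disjoint sets of inner columns. They use at most $5qp$ columns. Among the remaining inner columns, take a maximal matching of columns $l$ to distinct edges $e\in H_l$. It uses at most $5q$ columns. Let $U$ be the set of inner columns that are left.

Every edge of $\bigcup_{l\in U}H_l$ is matched, so a cycle in this graph would give a further rainbow cycle. The graph is therefore a forest, and no outer interval meets it. Apply Lemma \ref{lem:forest} with $b=6q$ and $\rho=5q(p+2)$. It shows that there are $O(q^{13}(p+1))$ inner columns. Since $q^{13}=O(2^q)$, this is $O(k)$ by \eqref{eq:qp}.

\medskip\noindent\textbf{Step 4: outer columns.}
If the intervals of two outer columns meet, then by \eqref{eq:max} their graphs share a repeated edge. Being connected, both graphs consist of that edge. So the outer columns fall into \emph{clusters} $K$ with pairwise disjoint intervals $J_K$. Each cluster is a single column, or a set of columns having the same single edge as their graph. Let $\rho_K$ be the number of special columns whose intervals meet $J_K$. No inner interval meets $J_K$, so Lemma \ref{lem:forest} with $b=2$ gives
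\begin{equation}\label{eq:cluster}
|K|=O(\rho_K+1).
\end{equation}
We distinguish three cases.

\smallskip
(i) \emph{$\rho_K=0$.} Then $\V_K$ and $\V_{T\setminus K}$ involve disjoint sets of rows, so $m(T)=m(K)\,m(T\setminus K)$. Criticality forces $m(K)\ge2$. If there are $d\ge1$ such clusters, omitting one of them gives $2^{d-1}\le k$.

\smallskip
(ii) \emph{$J_K$ contains a gap of a special column.} Set aside the at most $5q$ clusters whose intervals contain $t_l$ for some special $l$. For each of the remaining $d$ clusters, choose a gap $v\in J_K$ of a special column $l$. Form a fork from $e=(v,t_l)$ and an edge $e'$ at $v$ belonging to a column of $K$. These $2d$ edges are distinct. A special column may occur in several of the forks. It still supplies every choice in \eqref{eq:fork}, because $z_{e,v}=1$ and $l$ supplies all products of the variables $\theta_{v,t_l}$. Omitting one cluster, we again get $2^{d-1}\le k$.

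\smallskip
We have $\rho_K\le5q$, and $q\le\log_2(2k)$ by \eqref{eq:qp}. So by \eqref{eq:cluster}, cases (i) and (ii) account for $O(\log^2(2k))$ columns.

\smallskip
(iii) \emph{All other clusters.} Here $\rho_K\ge1$, and $\rho_K$ is at most the number of pairs $(l,v)$ with $l$ special and $v\in B_l\cap J_K$. If such a cluster exists, the special columns form a proper subset of $T$. Lemma \ref{lem:box} then gives $\sum_K\rho_K\le k+25q^2$. By \eqref{eq:cluster}, these clusters contain $O(k)$ columns.

\smallskip
Adding the numbers of special, inner and outer columns completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $m(w)>k$, then a smallest pattern of $w$ with $m>k$ lies in $\Pi_k$. Conversely, if $w$ has a pattern in $\Pi_k$, then $m(w)>k$ by Theorem \ref{thm:product}.

Let $w\in\Pi_k$ have size $n$. Delete rows and columns from $\D(w)$ until a critical diagram remains, with rows $R$ and columns $T$. Put $P=R\cup T\subseteq[n]$. The critical diagram also arises from $\D(w_P)$ by deletions, so $m(w_P)>k$ by Lemma \ref{lem:mono}. Hence $P=[n]$. Propositions \ref{prop:rows} and \ref{prop:columns} now give $n\le|R|+|T|=O(k)$. In particular, $\Pi_k$ is finite.

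For the lower bound, let $j\ge0$ and
\[
\sigma_j=1\ 2\ \cdots\ (j+1)\ (j+4)\ (j+2)\ (j+3).
\]
This permutation is Grassmannian, with descent $j+2$ and shape $(2)$. Buch's set-valued tableau formula \cite{Buch} gives
\[
\tG_{\sigma_j}(x)=\sum_{\substack{\emptyset\ne A,B\subseteq[j+2]\\ \max A\le\min B}}x^{\epsilon_A+\epsilon_B}.
\]
A squarefree monomial of degree $d\ge2$ in $x_1,\ldots,x_{j+2}$ has coefficient $d-1$, and every other coefficient is at most $1$. So $m(\sigma_j)=j+1$. Deleting one entry of $\sigma_k$ gives $\sigma_{k-1}$, the identity, or a simple transposition. The last two are zero-one by \eqref{eq:CFY}. Hence $\sigma_k\in\Pi_k$, and its size is $k+4$.
\end{proof}

\section{Properties of Grothendieck polynomials under pattern containment}\label{sec:app}

Both applications follow from Theorem \ref{thm:product}.

\begin{proof}[Proof of Theorem \ref{thm:close}]
Choose a maximal family of disjoint sets $P_1,\ldots,P_s\subseteq[n]$ such that each $w_{P_a}$ is one of the six patterns in \eqref{eq:CFY}. Treating the other positions as singleton blocks, Theorem \ref{thm:product} gives $2^s\le m(w)\le k$. So these sets cover at most $d=5\lfloor\log_2k\rfloor$ positions. By maximality and \eqref{eq:CFY}, the pattern on the other positions is zero-one.

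If $n\ge d$, we may delete exactly $d$ entries. Then $w$ is determined by the remaining pattern together with the positions and values of the deleted entries. Hence $N_k(n)\le n^{2d}N_1(n-d)\le n^{2d}N_1(n)$, where the last step holds because appending a fixed point does not change $\G_w(x)$. If $n<d$, then $N_k(n)\le n!\le n^{2d}$. The inequality $N_1(n)\le N_k(n)$ is immediate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:special}]
The monomial $M$ in Theorem \ref{thm:product} has degree $\ell(w)-\sum_a\ell(w_{P_a})$. Setting every $x_i=\beta$ and dividing by $\beta^{\ell(w)}$ gives the first statement. For the second, take an occurrence of $\sigma$ as one block and let the other blocks be singletons.
\end{proof}

\end{document}
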